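\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the local well-posedness of\\
stochastic Ginzburg-Landau equations\\
in two and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
E, Jentzen and Shen proved that renormalized stochastic Ginzburg-Landau
equations have unique maximal solutions for rough initial values, for
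nonlinearities of any degree in two space dimensions and of degree two in
three. This article proves both theorems, together with the construction of
the Wick powers that they require, by one short argument. Each distribution is
written as a fractional derivative of a continuous function. The Wick powers
then come from Kolmogorov's continuity theorem, the singular products from a
Leibniz rule, and the solution from the Picard-Lindel\"of iteration. Besov
spaces, paraproducts and interpolation are not used.
\end{abstract}

\section{Introduction}

This article is concerned with the SPDE
\begin{equation}
\label{eq:SPDE}
  dX_t=\Big[\triangle X_t+\sum_{w=0}^n\kappa_w(t)\,\wick{(X_t)^w}\Big]dt+dW_t,
  \qquad X_{t_0}=\xi,
\end{equation}
on the $d$-dimensional torus. Here $W$ is a cylindrical Wiener process, the
coefficients $\kappa_w$ are continuous, the colons indicate Wick
renormalization, and $\xi$ is a random distribution of regularity $\eta<0$.
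Section~\ref{sec:Wick} constructs the Wick powers of the stationary solution
$V$ of the linear equation. Section~\ref{sec:SPDEs} solves the equation for the
remainder $X-V$ path by path.

\emph{In the case $d=2$}, this decomposition and the first strong solutions are
due to Da Prato \& Debussche~\cite{DPD}. E, Jentzen \& Shen
\cite[Theorem~31]{EJS} obtained a unique maximal solution for every
$\eta\in(-\frac2n,0)$, with a remainder of any regularity below $2$.
\emph{In the case $d=3$ and $n=2$}, they obtained the analogous result for
$\eta\in(-1,-\frac12)$, with a remainder of any regularity below $1$
\cite[Theorem~32]{EJS}. Theorem~\ref{thm:main} in Subsection~\ref{sec:main}
consists of these two theorems, with unchanged hypotheses and conclusions. The
results of \cite{EJS} on averaged and convolutional Wick powers and on
divergence play no role in them and are not discussed here.

The proof in \cite{EJS} rests on a chain of estimates for discrete
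convolutions, on a multiplication theorem that is stated without proof, and on
a long stability analysis in interpolation spaces. Shorter accounts of the
Da Prato-Debussche argument have appeared since; see Chandra \&
Weber~\cite{CW}, Mourrat \& Weber~\cite{MW}, Tsatsoulis \& Weber~\cite{TW} and
Chandra \& Chevyrev~\cite[Section~3.1]{CC}. These are the closest earlier works
known to us. They are set in H\"older-Besov spaces and draw on the theory of
these spaces for a Kolmogorov criterion for distributions, for Schauder
estimates and, above all, for the multiplication theorem. Bailleul \&
Bernicot~\cite{BB} and Chen \& Yang~\cite{CY} rebuild that theory, including
paraproducts, from the heat semigroup.

The proof below does without this theory. Put $\Lambda=(1-\triangle)^{1/2}$. The
spaces in \cite{EJS} consist of the distributions $\Lambda^\sigma u$ with $u$
continuous, and we work with the function $u$ throughout. This has three
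consequences.
\begin{enumerate}
\item The regularity of a Wick power amounts to the continuity of a real valued
random field, so the classical theorem of Kolmogorov applies. The single series
that has to converge is bounded by Young's inequality (Lemma~\ref{lem:sum}).
\item The multiplication theorem is replaced by the identity
$f\Lambda^\sigma u=\Lambda^\sigma(fu)+[f,\Lambda^\sigma]u$, in which the
commutator is an absolutely convergent integral (Lemma~\ref{lem:product}). The
resulting bound loses no regularity and can be adapted to the length scale
$\sqrt t$. Therefore one solution space, based on the ordinary H\"older norm of
order $\frac34$, serves for both dimensions and all admissible $n$ and $\eta$.
\item In this space the equation satisfies the integral inequality of the
Picard-Lindel\"of theorem (Lemma~\ref{lem:main}). One truncated iteration then
gives existence, uniqueness and continuous dependence, and hence measurability,
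without a separate stability analysis (Proposition~\ref{prop:Picard}).
\end{enumerate}
Apart from basic real analysis, the only results quoted are the smoothing
estimate for analytic semigroups, Nelson's moment inequality and Kolmogorov's
theorem.

The individual devices are classical; our contribution is to combine them into
this proof. The decomposition $X=V+Y$ is from \cite{DPD}, and the use of
Nelson's inequality follows \cite{Hairer,EJS}. Bounds for Wick powers by
$L^q$-inequalities go back to constructive field theory (see
Simon~\cite{Simon}). The semigroup formula for $\Lambda^\sigma$ is due to
Bochner and Balakrishnan (see Stinga~\cite{Stinga}). Commutators of fractional
Laplacians with H\"older functions are well known to be bounded (see,
e.g., \cite{GM} for an $L^2$-version), and in one dimension
Hairer~\cite[Appendix~A.3]{Hairer} defines products by passing to a primitive.
Time weighted norms go back to Fujita \& Kato~\cite{FK}. The removal of a
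singular kernel by H\"older's inequality is the method of
Medve\v{d}~\cite{Medved}, and truncation is the usual treatment of locally
Lipschitz stochastic equations.

\subsection{Notation}

Functions on $\T^d=(\R/2\pi\Z)^d$ are real valued and are identified with
periodic functions on $\R^d$. For $k\in\Z^d$ put $\lambda_k=1+|k|^2$. We write
$\Lambda^r$ and $P_t=e^{t(\triangle-1)}$ for the Fourier multipliers with symbols
$\lambda_k^{r/2}$ and $e^{-t\lambda_k}$. For $r\in\R$ let $\cC^r$ be the space of
distributions $f$ on $\T^d$ for which $\Lambda^rf$ is continuous, with the norm
\[
  \|f\|_r=\sup_x|(\Lambda^rf)(x)| .
\]
This is the space $\cC^r_{\mathcal P}([0,2\pi]^d,\R)$ of \cite{EJS}. Since
$\Lambda^r$ maps it isometrically onto $\cC^0=C(\T^d)$, it is a separable Banach
space in which trigonometric polynomials are dense.

If $\zeta$ is a standard normal vector in $\R^d$, then for $u\in\cC^0$ and
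$t,r>0$ we have
\begin{equation}
\label{eq:heat}
  (P_tu)(x)=e^{-t}\,\E\big[u(x+\sqrt{2t}\,\zeta)\big],
  \qquad
  \Lambda^{-r}u=\frac1{\Gamma(r/2)}\int_0^\infty s^{r/2-1}P_su\,ds .
\end{equation}
In particular, $\|f\|_\rho\le\|f\|_r$ for $\rho\le r$. The semigroup $P$ is
strongly continuous and analytic on $\cC^0$, and hence on each $\cC^\rho$. It
satisfies
\begin{equation}
\label{eq:smoothing}
  \|P_tf\|_r\le C\,t^{-(r-\rho)/2}\|f\|_\rho
  \qquad(\rho\le r,\ t>0);
\end{equation}
see \cite[Theorem~2.6.13]{Pazy}. Thus $(t,f)\mapsto P_tf$ is continuous from
$(0,\infty)\times\cC^\rho$ to $\cC^r$.

The letter $C$ denotes constants that may change from line to line. If $B$ is a
Banach space, then convergence to $\infty$ in $B\cup\{\infty\}$ means that the
norm tends to infinity, and $\infty-b=\infty$ for $b\in B$.

\section{Renormalized powers of the Ornstein-Uhlenbeck process}
\label{sec:Wick}

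\subsection{Setting and assumptions}
\label{sec:setting}

Let $d\in\{2,3\}$. On a probability space $(\Omega,\mathcal F,\mathbb P)$ let
$B^k$, $k\in\Z^d$, be two-sided standard complex Brownian motions, independent
up to the relation $B^{-k}=\overline{B^k}$. A \emph{cutoff} is an even, finitely
supported function $\varphi\colon\Z^d\to[0,1]$, and $\varphi\to1$ means pointwise
convergence of cutoffs. With the normalization of \cite[Subsection~2.1]{EJS}, let
\[
  V^\varphi_t(x)=\sum_{k\in\Z^d}\sqrt2\,\varphi_k\,e^{ik\cdot x}
  \int_{-\infty}^te^{-\lambda_k(t-s)}\,dB^k_s ,
\]
taken with continuous paths. These fields are real, centered and jointly
Gaussian, and
\begin{equation}
\label{eq:cov}
  \E\big[V^\varphi_t(x)V^\psi_s(x')\big]
  =\sum_{k\in\Z^d}\frac{\varphi_k\psi_k}{\lambda_k}\,
  e^{-\lambda_k|t-s|}e^{ik\cdot(x-x')} .
\end{equation}

The Wick powers of a centered Gaussian variable $U$ are defined by
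$e^{aU-a^2\E[U^2]/2}=\sum_{m\ge0}\frac{a^m}{m!}\wick{U^m}$. If $U,U'$ are
centered and jointly Gaussian, then the product of two such exponentials, with
parameters $a$ and $b$, has mean $e^{ab\,\E[UU']}$. Comparing coefficients gives
\begin{equation}
\label{eq:wick}
  \E\big[\wick{U^m}\;\wick{(U')^m}\big]=m!\,\big(\E[UU']\big)^m .
\end{equation}
We define $\wick{(V^\varphi_t)^m}$ pointwise in $x$. It is a trigonometric
polynomial, because the variance of $V^\varphi_t(x)$ is constant.

We use the following two theorems.

\emph{Nelson's inequality} \cite[Theorem~5.10]{Janson}. If $U$ is a polynomial of
degree at most $m$ in jointly Gaussian variables and $p<\infty$, then
$\|U\|_{L^p(\Omega)}\le C_{m,p}\|U\|_{L^2(\Omega)}$.

\emph{Kolmogorov's theorem} (see \cite[Theorem~I.2.1]{RY} and its proof). Let
$(U_z)$ be a continuous random field on a cube $Q\subset\R^N$ with values in a
separable Banach space $B$. Let $p\ge1$, $\varepsilon\in(0,1]$ and
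$0\le\alpha<\varepsilon-N/p$. If $\|U_z\|_{L^p(\Omega;B)}\le M$ and
$\|U_z-U_{z'}\|_{L^p(\Omega;B)}\le M|z-z'|^\varepsilon$ for all $z,z'\in Q$, then
$\|U\|_{L^p(\Omega;C^\alpha(Q,B))}\le CM$, where $C$ depends only on
$Q,p,\varepsilon,\alpha$.

\subsection{An estimate for discrete convolutions}

For $l=(l_1,\dots,l_m)\in(\Z^d)^m$ put $\bar l=l_1+\dots+l_m$.

\begin{lem}[Finiteness of convolution sums]
\label{lem:sum}
Let $b_1,\dots,b_m\in(0,\frac d2]$ and $b>0$ satisfy
$\sum_{i=1}^m(\frac d2-b_i)<\min(b,\frac d2)$. Then
$\sum_{l\in(\Z^d)^m}\lambda_{\bar l}^{-b}\prod_{i=1}^m\lambda_{l_i}^{-b_i}<\infty$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
The sequence $\lambda^{-c}$ belongs to $\ell^q(\Z^d)$ if $cq>\frac d2$. Choose
$q_i>\frac d{2b_i}\ge1$ so close to $\frac d{2b_i}$ that
$\frac1q:=\sum_i(1-\frac1{q_i})<\min(\frac{2b}d,1)$. Then
$\lambda^{-b_i}\in\ell^{q_i}$ and $\lambda^{-b}\in\ell^q$. By Young's inequality,
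$\lambda^{-b_1}*\dots*\lambda^{-b_m}\in\ell^{q/(q-1)}$. The sum in question is the
pairing of this convolution with $\lambda^{-b}$, so it is finite by H\"older's
inequality.
\end{proof}

\subsection{Convergence of Wick powers}

The next result constructs the processes of \cite[Propositions~14 and~15]{EJS}
in dimensions two and three, with the same mode of convergence.

\begin{prop}[Wick powers]
\label{prop:Wick}
Assume the setting of Subsection~\ref{sec:setting} and let $m\in\N$ satisfy
$\varrho:=\frac{m(d-2)}2<\frac d2$. There is a process $\wick{V^m}$, unique up to
indistinguishability, whose paths lie in $C(\R,\cC^\beta)$ for all
$\beta<-\varrho$ and which satisfies
\[
  \big\|\wick{(V^\varphi)^m}-\wick{V^m}\big\|_{L^p(\Omega;C^\alpha([-T,T],\cC^\beta))}
  \to0\qquad\text{as }\varphi\to1
\]
whenever $T,p,\alpha\in(0,\infty)$ and $2\alpha+\varrho<\min(-\beta,\frac d2)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Wick}]
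Choose $\alpha'>\alpha$ and $\varepsilon\in(0,1)$ with
$2\alpha'+\varrho<\min(-\beta-\varepsilon,\frac d2)$. Note that $2\alpha'<1$.
For cutoffs $\varphi,\psi$ consider the continuous real field
$w_t=\Lambda^\beta\big(\wick{(V_t^\varphi)^m}-\wick{(V_t^\psi)^m}\big)$. Write
$\varphi_l=\prod_i\varphi_{l_i}$ and $\mu_l=\sum_i\lambda_{l_i}$. By
\eqref{eq:cov} and \eqref{eq:wick},
\[
  \E[w_t(x)w_s(x')]=\sum_lc_l\,e^{-\mu_l|t-s|}\cos\big(\bar l\cdot(x-x')\big),
  \qquad
  c_l=\frac{m!\,(\varphi_l-\psi_l)^2\lambda_{\bar l}^{\beta}}
  {\lambda_{l_1}\cdots\lambda_{l_m}} .
\]
Put $S=\sum_lc_l\,\lambda_{\bar l}^{\varepsilon}\lambda_{l_1}^{2\alpha'}$. Apply
Lemma~\ref{lem:sum} with $b=-\beta-\varepsilon$, $b_1=1-2\alpha'$ and
$b_2=\dots=b_m=1$, for which $\sum_i(\frac d2-b_i)=2\alpha'+\varrho$. Since
$|\varphi_l-\psi_l|\le1$, dominated convergence shows that $S\to0$ as
$\varphi,\psi\to1$.

Let $U$ be either $w_t$ or $|t-s|^{-\alpha'}(w_t-w_s)$ with $s\ne t$. We have
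$1-e^{-\mu_l|t-s|}\le|t-s|^{2\alpha'}\sum_i\lambda_{l_i}^{2\alpha'}$. Hence in
both cases
\[
  \E[U(x)U(x')]=\sum_la_l\cos\big(\bar l\cdot(x-x')\big)
  \qquad\text{with}\qquad
  0\le a_l\le2c_l\sum_i\lambda_{l_i}^{2\alpha'} .
\]
The bound $1-\cos z\le2|z|^{2\varepsilon}$ and the symmetry of $c_l$ in
$l_1,\dots,l_m$ give
\[
  \E\big[U(x)^2\big]\le CS,
  \qquad
  \E\big[(U(x)-U(x'))^2\big]\le CS\,|x-x'|^{2\varepsilon}.
\]
We may assume that $p$ is large. Nelson's inequality and Kolmogorov's theorem in
the variable $x$ yield $\|U\|_{L^p(\Omega;\cC^0)}\le C\sqrt S$, uniformly in $s$
and $t$. For the two choices of $U$, these are the two hypotheses of
Kolmogorov's theorem for $t\mapsto w_t\in\cC^0$. Therefore
\[
  \big\|\wick{(V^\varphi)^m}-\wick{(V^\psi)^m}\big\|_{L^p(\Omega;C^\alpha([-T,T],\cC^\beta))}
  \le C\sqrt S\to0\qquad\text{as }\varphi,\psi\to1 .
\]
Every $\beta<-\varrho$ admits some $\alpha>0$. A diagonal argument thus gives
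cutoffs $\psi^j\to1$ along which the Wick powers converge almost surely in
$C([-T,T],\cC^\beta)$ for all $T$ and all $\beta<-\varrho$. Let $\wick{V^m}$ be
the limit, and set it to zero on the exceptional null set. Fatou's lemma gives
the asserted convergence, which in turn implies uniqueness.
\end{proof}

We write $V=\wick{V^1}$ and $\wick{V^0}=1$.

\section{Stochastic partial differential equations}
\label{sec:SPDEs}

\subsection{Products of functions and distributions}

Fix $\gamma=\frac34$. Let $\cH$ be the space of $\gamma$-H\"older functions on
$\T^d$, and let $[f]=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\gamma$. The norms
\[
  N_t(f)=\|f\|_0+t^{\gamma/2}[f],\qquad t>0,
\]
are equivalent and complete on $\cH$, and $N_t(fg)\le N_t(f)N_t(g)$.
Furthermore,
\begin{equation}
\label{eq:embed}
  [f]\le C\|f\|_\gamma\qquad(f\in\cC^\gamma).
\end{equation}
Indeed, let $u=\Lambda^\gamma f$ and $h=|x-x'|$. Differentiating the Gaussian
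kernel gives $|P_su(x)-P_su(x')|\le C\min(1,h/\sqrt s)\|u\|_0$. Now use the second
formula in \eqref{eq:heat} and
$\int_0^\infty s^{\gamma/2-1}\min(1,h/\sqrt s)\,ds=Ch^\gamma$.

\begin{lem}[Leibniz rule]
\label{lem:product}
Let $\sigma\in(0,\gamma)$. The pointwise product of $f\in\cH$ with a
trigonometric polynomial $Z$ extends uniquely to a continuous bilinear map
$\cH\times\cC^{-\sigma}\to\cC^{-\sigma}$, and for all $t>0$
\begin{equation}
\label{eq:product}
  \|fZ\|_{-\sigma}\le C\,\big(1+t^{-\sigma/2}\big)\,N_t(f)\,\|Z\|_{-\sigma}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
By density it suffices to prove \eqref{eq:product} for a trigonometric
polynomial $Z=\Lambda^\sigma u$. By scaling, there is $c>0$ with
$\lambda^{\sigma/2}=c\int_0^\infty(1-e^{-s\lambda})s^{-1-\sigma/2}\,ds$ for all
$\lambda>0$. Hence
$\Lambda^\sigma g=c\int_0^\infty(g-P_sg)s^{-1-\sigma/2}\,ds$ holds in each Fourier
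coefficient for every $g\in\cC^0$. For $g=u$ the integral converges uniformly,
so it can be multiplied by $f$. Subtracting the formula for $g=fu$ gives
\begin{equation}
\label{eq:Leibniz}
  fZ=\Lambda^\sigma(fu)
  +c\int_0^\infty\big(P_s(fu)-fP_su\big)\,\frac{ds}{s^{1+\sigma/2}} .
\end{equation}
The first term has $\cC^{-\sigma}$-norm $\|fu\|_0\le N_t(f)\|u\|_0$. For the second
term, \eqref{eq:heat} shows that
\[
  \big|P_s(fu)-fP_su\big|(x)
  \le\|u\|_0\,\E\big|f(x+\sqrt{2s}\,\zeta)-f(x)\big|
  \le C\,\|u\|_0\,N_t(f)\min\big(1,(s/t)^{\gamma/2}\big).
\]
Since $0<\sigma<\gamma$, the integral in \eqref{eq:Leibniz} converges absolutely
in $\cC^0$ and has norm at most $Ct^{-\sigma/2}N_t(f)\|u\|_0$. Finally,
$\|u\|_0=\|Z\|_{-\sigma}$.
\end{proof}

By density, this product does not depend on $\sigma$. It agrees with every
product that extends the pointwise one and is continuous in $Z$, in particular
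with the one used in \cite{EJS}.

\subsection{Mild solutions of deterministic nonautonomous equations}
\label{sec:det}

Throughout this subsection let $d\in\{2,3\}$, $n\in\N$ and
$\eta\in(-\frac2n,1-\frac d2)$, and put $\theta=-\frac{n\eta}2\in(0,1)$. Fix a
number $\sigma$ with
\begin{equation}
\label{eq:sigma}
  \tfrac d2-1<\sigma<\min(\gamma,-\eta).
\end{equation}
A \emph{datum} on an interval $J=[0,T]$ or $J=[0,\infty)$ is a tuple
$D=(v,Z_0,\dots,Z_n)$ such that $v\in\cC^\eta$, $Z_n\in C(J,\R)$ and
\[
  Z_0\in\bigcap_{\rho<2-d}C(J,\cC^\rho),
  \qquad
  Z_1,\dots,Z_{n-1}\in\bigcap_{\rho<1-d/2}C(J,\cC^\rho).
\]
The data on $[0,T]$ form a separable normed space $\cD_T$ with the norm
\[
  \|D\|=\|v\|_\eta+\sup_{s\le T}
  \Big(\|Z_0(s)\|_{-9/8}+\sum_{k=1}^{n-1}\|Z_k(s)\|_{-\sigma}+|Z_n(s)|\Big).
\]
For $f\in\cH$ put $|f|_t=t^{-\eta/2}N_t(f)$. Let $\cE_T$ be the Banach space of all
$y\in C((0,T],\cH)$ with $\|y\|_{\cE_T}=\sup_{0<t\le T}|y_t|_t<\infty$. This space
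does not depend on $\sigma$. By \eqref{eq:embed},
\begin{equation}
\label{eq:compare}
  |f|_t\le t^{-\eta/2}\|f\|_0+C\,t^{(\gamma-\eta)/2}\|f\|_\gamma .
\end{equation}
With the abbreviation $(Ig)_t=\int_0^tP_{t-s}\,g_s\,ds$, define for $y\in\cE_T$
\[
  (\Phi y)_t=P_tv+(IZ_0)_t+(IG^y)_t,
  \qquad
  G^y_s=\sum_{k=1}^n(y_s)^kZ_k(s).
\]
A \emph{solution on $[0,T]$} is a fixed point $y\in\cE_T$ of $\Phi$, extended by
$y_0=v$.

\begin{lem}[Time integrals]
\label{lem:Duhamel}
Let $\rho\le r<\rho+2$ and $\vartheta\in[0,1)$. Let $g\in C((0,T],\cC^\rho)$ be
such that $m(s)=s^\vartheta\|g_s\|_\rho$ is bounded. Then $Ig\in C((0,T],\cC^r)$.
For every sufficiently large $p<\infty$,
\[
  \|(Ig)_t\|_r\le C\,t^{1-\vartheta-(r-\rho)/2}
  \Big(\frac1t\int_0^tm(s)^p\,ds\Big)^{1/p},
\]
where $C$ and the admissible $p$ do not depend on $g$, $t$ or $T$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Duhamel}]
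Write $(Ig)_t=t\int_0^1P_{t(1-u)}\,g_{tu}\,du$. The integrand is continuous in $t$
with values in $\cC^r$. By \eqref{eq:smoothing}, its norm is at most
$Ct^{-\vartheta-(r-\rho)/2}K(u)\,m(tu)$, where
$K(u)=(1-u)^{-(r-\rho)/2}u^{-\vartheta}$. Since $K\in L^{p/(p-1)}(0,1)$ for large
$p$, continuity follows from dominated convergence and the estimate follows from
H\"older's inequality.
\end{proof}

\begin{lem}[Regularity and the Picard-Lindel\"of inequality]
\label{lem:main}
There is $p\in[1,\infty)$ such that the following holds for all $T,R>0$,
$D\in\cD_T$ and $y,z\in\cE_T$ with $\|y\|_{\cE_T},\|z\|_{\cE_T}\le R$.
\begin{enumerate}
\item[(a)] For every $r\in[\eta,4-d)$ we have $\Phi y\in C((0,T],\cC^r)$ and
$\sup_{0<t\le T}t^{(r-\eta)/2}\|(\Phi y)_t\|_r<\infty$. Moreover,
$(\Phi y)_t\to v$ in $\cC^\eta$ as $t\searrow0$. In particular, $\Phi y\in\cE_T$.
\item[(b)] We have $\|\Phi0\|_{\cE_T}\le C_T\|D\|$ and, for all $t\in(0,T]$,
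\[
  \big|(\Phi y)_t-(\Phi z)_t\big|_t
  \le C_{T,R}\,\|D\|\Big(\int_0^t|y_s-z_s|_s^p\,ds\Big)^{1/p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Constants in this proof may depend on $T$ and $R$. Since $N_s$ is
submultiplicative,
\[
  N_s\big((y_s)^k-(z_s)^k\big)\le kR^{k-1}s^{k\eta/2}\,|y_s-z_s|_s .
\]
For $k=n$ the power of $s$ is $s^{-\theta}$, and $Z_n(s)$ is a real number. For
$k\le n-1$, multiplication by $Z_k(s)$ costs the factor
$1+s^{-\sigma/2}\le Cs^{\eta/2}$ by Lemma~\ref{lem:product} and \eqref{eq:sigma},
and $s^{(k+1)\eta/2}\le Cs^{-\theta}$. Hence $G^y,G^z\in C((0,T],\cC^{-\sigma})$ and
\begin{equation}
\label{eq:nonlinear}
  s^\theta\,\|G^y_s-G^z_s\|_{-\sigma}\le C\,\|D\|\,|y_s-z_s|_s .
\end{equation}
Apply Lemma~\ref{lem:Duhamel} with $\rho=-\sigma$ and $\vartheta=\theta$, and use
$t^{(-\eta-\sigma)/2}\le C$. For $r\in[-\sigma,2-\sigma)$ and large $p$ this gives
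\begin{equation}
\label{eq:key}
  t^{(r-\eta)/2}\,\|(IG^y-IG^z)_t\|_r
  \le C\,\|D\|\,t^{1-\theta-1/p}\Big(\int_0^t|y_s-z_s|_s^p\,ds\Big)^{1/p}.
\end{equation}
Take $r\in\{0,\gamma\}$ and a large $p\ge1/(1-\theta)$. Then \eqref{eq:key} and
\eqref{eq:compare} prove the second estimate in (b). The first estimate follows
from \eqref{eq:compare}, \eqref{eq:smoothing} and Lemma~\ref{lem:Duhamel} with
$\rho=-\frac98$ and $\vartheta=0$, because $G^0=0$ and $\gamma<2-\frac98$.

To prove (a), fix $r\in[\eta,4-d)$. The term $P_tv$ has the asserted properties
by \eqref{eq:smoothing} and strong continuity. It thus suffices to show that
$IZ_0$ and $IG^y$ are continuous in $\cC^r$ on $(0,T]$, with norms of order
$o(t^{(\eta-r)/2})$ as $t\searrow0$. For $IZ_0$, choose $\rho$ with
$r-2<\rho<\min(r,2-d)$. Lemma~\ref{lem:Duhamel} gives continuity and
$\|(IZ_0)_t\|_r\to0$. For $IG^y$, note that \eqref{eq:nonlinear} and
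\eqref{eq:key} hold for every $\sigma$ satisfying \eqref{eq:sigma}. Since
$4-d\le2-(\frac d2-1)$, we may assume that $r<2-\sigma$. If $r\ge-\sigma$, then
Lemma~\ref{lem:Duhamel} gives continuity, and \eqref{eq:key} with $z=0$ gives
$t^{(r-\eta)/2}\|(IG^y)_t\|_r\le Ct^{1-\theta}$. If $r<-\sigma$, then the same lemma
gives continuity in $\cC^{-\sigma}$ and
$\|(IG^y)_t\|_r\le\|(IG^y)_t\|_{-\sigma}\le Ct^{1-\theta}$.
\end{proof}

\begin{prop}[Uniqueness, continuous dependence and local existence]
\label{prop:Picard}
Let $T,M>0$.
\begin{enumerate}
\item[(a)] Each datum in $\cD_T$ has at most one solution on $[0,T]$.
\item[(b)] The set $O_T\subset\cD_T$ of data that have a solution on $[0,T]$ is
open, and the solution map $O_T\to\cE_T$ is continuous.
\item[(c)] There is $\delta\in(0,T]$ such that each $D\in\cD_T$ with $\|D\|\le M$
has a solution on $[0,\delta]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Picard}]
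For $R>0$ and $y\in\cE_T$ put $(\pi y)_t=y_t/\max(1,|y_t|_t/R)$ and
$\Psi y=\Phi(\pi y)$. The radial retraction onto a ball of a normed space is
$2$-Lipschitz. By Lemma~\ref{lem:main}(b), there is thus $L=L(T,R,M)>0$ such that
\begin{equation}
\label{eq:PL}
  |(\Psi y)_t-(\Psi z)_t|_t^p\le L\int_0^t|y_s-z_s|_s^p\,ds
\end{equation}
for all $y,z\in\cE_T$ and $\|D\|\le M$. Iterating this inequality gives
\[
  \|\Psi^jy-\Psi^jz\|_{\cE_T}\le\big((LT)^j/j!\big)^{1/p}\,\|y-z\|_{\cE_T}.
\]
These factors are summable in $j$, and $\|\Psi0\|_{\cE_T}\le C_TM$. Hence $\Psi$ has
exactly one fixed point $y^R=\lim_{j}\Psi^j0$, and the convergence is uniform for
$\|D\|\le M$. For fixed $y$, the map $D\mapsto\Psi y$ is linear, and it is bounded
by Lemma~\ref{lem:main}(b). Together with \eqref{eq:PL}, this shows that $\Psi y$
is jointly continuous in $(D,y)$. So each iterate $\Psi^j0$ is continuous in $D$.
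As $M$ is arbitrary, $y^R$ is a continuous function of $D\in\cD_T$.

A function $y$ with $\|y\|_{\cE_T}<R$ satisfies $\pi y=y$, so it is a solution if
and only if $y=y^R$. Taking $R$ large proves (a). We also obtain
$O_T=\bigcup_{R>0}\{D:\|y^R\|_{\cE_T}<R\}$, which proves (b).

For (c) take $R=C_TM+1$. Since $y^R=\Psi(\pi y^R)$, inequality \eqref{eq:PL} with
$y=\pi y^R$ and $z=0$ gives $|y^R_t|_t\le C_TM+R\,(Lt)^{1/p}$. This is at most $R$
for $t\le\delta:=\min(T,L^{-1}R^{-p})$. Thus $\pi y^R=y^R$ on $(0,\delta]$, and
$y^R$ is a solution on $[0,\delta]$.
\end{proof}

For a datum $D$ on $[0,\infty)$, let $\tau(D)\in(0,\infty]$ be the supremum of all
$T$ for which there is a solution on $[0,T]$. By uniqueness, these solutions are
restrictions of a single function $y$ on $[0,\tau(D))$, the \emph{maximal
solution}.

\begin{cor}[Blow up of maximal solutions]
\label{cor:blowup}
If $\tau=\tau(D)$ is finite, then $\lim_{t\nearrow\tau}\|y_t\|_\eta=\infty$.
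\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Suppose that $\|y_{t_j}\|_\eta$ is bounded along a sequence of positive times
$t_j\nearrow\tau$. The shifted data
$(y_{t_j},Z_0(t_j+\cdot),\dots,Z_n(t_j+\cdot))$ are then bounded in $\cD_1$. By
Proposition~\ref{prop:Picard}(c), they have solutions $z^j$ on a common interval
$[0,\delta]$. Fix $j$ with $t_j+\delta>\tau$. For $T<\tau-t_j$, the function
$y_{t_j+\cdot}$ belongs to $\cE_T$, and by the semigroup property it is a solution
for the same shifted datum. It therefore agrees with $z^j$ on $[0,\tau-t_j)$.
Extending $y$ by $z^j_{\cdot-t_j}$ gives an element of $\cE_{t_j+\delta}$, which is
a solution for $D$, again by the semigroup property. This contradicts the
definition of $\tau$.
\end{proof}

\subsection{SPDEs with space-time white noise in two and three space dimensions}
\label{sec:main}

In \eqref{eq:SPDE} we write $X=V+Y$, expand the Wick powers by the binomial
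formula, and use $\triangle X=(\triangle-1)X+X$. The equation for $Y$ then has the
linear part $\triangle-1$ and the nonlinearity
\begin{equation}
\label{eq:F}
  F(s,f)=f+V_s+\sum_{w=0}^n\kappa_w(s)\sum_{k=0}^w\binom wk f^k\,\wick{V_s^{w-k}} .
\end{equation}

\begin{thm}[Polynomial nonlinearities in two and quadratic nonlinearities in three
space dimensions]
\label{thm:main}
Assume the setting of Subsection~\ref{sec:setting} and let
$(d,n)\in(\{2\}\times\N)\cup\{(3,2)\}$. Let $\eta\in(-\frac2n,1-\frac d2)$,
$t_0\in\R$ and $\kappa_0,\dots,\kappa_n\in C([t_0,\infty),\R)$. Let
$V,\wick{V^2},\dots,\wick{V^n}$ be given by Proposition~\ref{prop:Wick}, and let
$\xi\colon\Omega\to\cC^\eta$ be a random variable. Then there are a unique random
variable $\tau\colon\Omega\to(t_0,\infty]$ and a unique stochastic process
$X\colon[t_0,\infty)\times\Omega\to\cC^\eta\cup\{\infty\}$ such that, with $Y=X-V$,
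the following holds for every $\omega\in\Omega$.
\begin{enumerate}
\item[(i)] $X\in C([t_0,\tau),\cC^\eta)$, and $X_t=\infty$ for $t\ge\tau$.
\item[(ii)] $Y\in C((t_0,\infty),\cC^\nu\cup\{\infty\})$ for every
$\nu\in(\frac d2-1,4-d)$.
\item[(iii)] $\sup_{s\in(t_0,t]}(s-t_0)^{(r-\eta)/2}\|Y_s\|_r<\infty$ for all
$r\in[\eta,4-d)$ and $t\in(t_0,\tau)$.
\item[(iv)] For all $t\in[t_0,\tau)$,
\[
  X_t=P_{t-t_0}\xi+V_t-P_{t-t_0}V_{t_0}+\int_{t_0}^tP_{t-s}F(s,Y_s)\,ds .
\]
\end{enumerate}
\end{thm}

For $d=2$ the ranges are $\eta\in(-\frac2n,0)$, $\nu\in(0,2)$ and $r\in[\eta,2)$,
and the statement is \cite[Theorem~31]{EJS}. For $d=3$ they are
$\eta\in(-1,-\frac12)$, $\nu\in(\frac12,1)$ and $r\in[\eta,1)$, and the statement is
\cite[Theorem~32]{EJS}. Equation (iv) is the mild equation given there, with two
misprints corrected ($t$ for $s$ in the integrand, and $V_0$ for $V_{t_0}$ when
$d=3$).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
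After a shift of time we may assume that $t_0=0$. Put
$\tilde\kappa_1=\kappa_1+1$ and $\tilde\kappa_w=\kappa_w$ for $w\ne1$, and define
\[
  v=\xi-V_0,
  \qquad
  Z_k(s)=\sum_{w=k}^n\binom wk\tilde\kappa_w(s)\,\wick{V_s^{w-k}}
  \qquad(0\le k\le n).
\]
Then $F(s,f)=\sum_{k=0}^nf^kZ_k(s)$, so that (iv) reads $Y=\Phi Y$. The function
$Z_n=\tilde\kappa_n$ is real valued. For $d=2$, all the Wick powers are continuous
in $\cC^\rho$ for every $\rho<0$. For $d=3$, the coefficient $Z_1$ involves only
$V$, which is continuous in $\cC^\rho$ for $\rho<-\frac12$, while $Z_0$ also
involves $\wick{V^2}$, which is continuous in $\cC^\rho$ for $\rho<-1$. In both
cases $V$ is continuous in $\cC^\eta$. Hence $D=(v,Z_0,\dots,Z_n)$ is a datum on
$[0,\infty)$ for every $\omega$.

\emph{Existence.} Let $\tau=\tau(D)$ and let $y$ be the maximal solution. Put
$X_t=V_t+y_t$ for $t<\tau$ and $X_t=\infty$ for $t\ge\tau$. Then (iv) holds by
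construction. Lemma~\ref{lem:main}(a) gives (i), (iii) and the continuity in (ii)
on $(0,\tau)$. The continuity at a finite $\tau$ follows from
Corollary~\ref{cor:blowup}, since $\|y_t\|_\nu\ge\|y_t\|_\eta$.

\emph{Measurability.} The restriction of $D$ to $[0,T]$ is a random variable in
$\cD_T$, because the $Z_k$ are processes with continuous paths in separable
spaces. For $t\ge0$,
\[
  \{\tau>t\}=\bigcup_{T\in\mathbb Q,\ T>t}\big\{D|_{[0,T]}\in O_T\big\}.
\]
By Proposition~\ref{prop:Picard}(b), each set in this union is an event, and on
it $y_t\in\cC^\eta$ is a continuous function of $D|_{[0,T]}$. Thus $\tau$ and each
$X_t$ are measurable.

\emph{Uniqueness.} Let $(\tau',X')$ also satisfy (i)--(iv), fix $\omega$, and put
$Y'=X'-V$. Use (i), (ii) with $\nu=\gamma$, (iii) with $r\in\{0,\gamma\}$, and
\eqref{eq:compare}. They show that $Y'\in\cE_T$ for all $T<\tau'$, and by (iv) it
is a solution on $[0,T]$. Hence $\tau'\le\tau$, and $Y'=y$ on $[0,\tau')$ by
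Proposition~\ref{prop:Picard}(a). If $\tau'<\tau$, then $Y'_t\to y_{\tau'}$ in
$\cC^\gamma$ as $t\nearrow\tau'$, whereas $Y'_{\tau'}=\infty$. This contradicts
(ii). So $\tau'=\tau$ and $X'=X$, which completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
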